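\documentclass[reqno,letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[all]{xy}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\def\R{\mathbb R}\def\C{\mathbb C}\def\Z{\mathbb Z}
\def\T{\mathbb T}\def\U{\mathbb U}\def\bbD{\mathbb D}
\def\A{\mathscr A}\def\G{\mathscr G}\def\SB{\mathscr S}
\def\RR{\mathscr R}\def\LL{\mathscr L}\def\WW{\mathscr W}
\def\E{\mathcal E}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\hol}{\mathrm{hol}}

\begin{document}

\title{The Range of the Free Unitary Segal-Bargmann Transform}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

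\begin{abstract}
We construct the free unitary Segal-Bargmann transform $\G_{s,\tau}$ for every unitary initial condition and every admissible complex time $\tau$. We prove that it is a unitary isomorphism onto a space of holomorphic functions, give an inversion formula, and determine the range. For the trivial initial condition, the range is the Hardy space of the domain $\Sigma_{s,\tau}$ if and only if $s\neq4$, which answers a question of Ho. At the critical value $s=4$ the transform is still injective, and its range is a proper subspace described by a double integral over the boundary.
\end{abstract}

\tableofcontents

\section{Introduction}

The transform of Segal \cite{Segal} and Bargmann \cite{Bargmann} applies the heat operator to a function on $\R^n$ and continues the result to $\C^n$. It identifies a Gaussian $L^2$ space with a space of square-integrable entire functions. Hall \cite{Hall} extended this theorem to compact Lie groups, and Driver and Hall \cite{DH} separated the variance $s$ of the measure from the time $t$ of the heat operator. Driver, Hall and Kemp \cite{DHKcomplex} later replaced $t$ by a complex time $\tau$. In each of these theorems the range is known: it consists of all holomorphic functions that are square integrable for a heat kernel measure.

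The large-$N$ theory on the unitary group began with Biane \cite{Biane}. He defined an integral transform $\G_t$ from the $L^2$ space of the law of the free unitary Brownian motion to holomorphic functions on a planar domain $\Sigma_t$. C\'ebron \cite{Cebron} and Driver, Hall and Kemp \cite{DHK} proved that $\G_t$ is the limit of Hall's transform, and \cite{DHK} also treated two parameters on Laurent polynomials. Chan \cite{Chan} obtained the limit on Laurent polynomials for complex time. For real $0<t\le 2s$, Ho \cite{Ho} found the integral kernel of $\G_{s,t}$ and showed that it maps into the Hardy space $H^2(\Sigma_{s,t})$. He also extended Biane's free version of the Gross-Malliavin theorem \cite{GM}.

These works leave three matters open. First, injectivity of the integral transform is proved in \cite{Biane,Ho} only for $s\ne4$; at $s=4$ the domain changes its topology. Hall and Kemp \cite{HK}, who use the transform to locate a Brown measure, likewise identify the holomorphic $L^2$ space with a function space only away from this value. Second, the range $\A_{s,t}$ is known only through its reproducing kernel. Ho remarks \cite[Section 4.4]{Ho} that it is unknown whether $\A_{s,t}=H^2(\Sigma_{s,t})$, even for $s=t$. Third, the Brown measure of the free multiplicative Brownian motion has since been computed \cite{DHKBrown}, then with a unitary initial condition \cite{HZ}, and then for complex time \cite{HH}. To our knowledge, no isomorphism theorem for the integral transform is available in that generality. This paper settles all three matters.

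We now describe the results. Throughout,
\begin{equation}\label{range}
s>0,\qquad \tau\in\C\setminus\{0\},\qquad |\tau-s|\le s .
\end{equation}
Apart from the unitary case $b_{s,0}=u_s$, these are all the parameters for which the free multiplicative Brownian motion $b_{s,\tau}$ is defined. Let $u$ be any unitary that is free from the Brownian motions. Let $\mu$ be the law of $u$ and $\nu$ the law of $uu_s$, both on the unit circle $\U$. Writing $\xi=e^{ix}$, we have $\nu=\rho(x)\,dx$ with $\rho$ continuous, and we put $V=\{\rho>0\}$. For $\beta\in\C$ let
\[
f_\beta(\zeta)=\zeta\exp\Big(\frac\beta2\int_\U\frac{\xi+\zeta}{\xi-\zeta}\,\mu(d\xi)\Big).
\]
The function $f_s$ has a conformal right inverse $\chi_s$ on the disk $\bbD$ with $\chi_s(0)=0$, which we extend to the exterior by reflection. Put $\chi_{s,\tau}=f_{s-\tau}\circ\chi_s$, and let $\chi^+$ and $\chi^-$ be its boundary values from inside and outside $\U$. As in \cite{Ho,HH}, $\Sigma_{s,\tau}$ is the complement of the closure of the image of $\chi_{s,\tau}$. It may have infinitely many components.

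On Laurent polynomials we define $\G_{s,\tau}$ by
\begin{equation}\label{gen}
\G_{s,\tau}\Big[\xi\mapsto\frac{\xi+\lambda}{\xi-\lambda}\Big](\zeta)=\frac{\zeta+\chi_{s,\tau}(\lambda)}{\zeta-\chi_{s,\tau}(\lambda)},
\end{equation}
read as an identity of power series at $\lambda=0$ and at $\lambda=\infty$. This map is triangular with nonzero diagonal, so it is a bijection of the Laurent polynomials. For $u=1$ and real $\tau$ it is the transform of \cite{DHK,Ho}.

\begin{theorem}\label{main1}
For every $u$ and all $(s,\tau)$ as in \eqref{range}, the formula
\begin{equation}\label{int}
\G_{s,\tau}g(\zeta)=\int_V g(x)\,\frac{\zeta\,(\chi^--\chi^+)}{(\zeta-\chi^+)(\chi^--\zeta)}\,\frac{dx}{2\pi},\qquad \chi^\pm=\chi^\pm(e^{ix}),
\end{equation}
extends \eqref{gen} to an injective map from $L^2(\nu)$ to holomorphic functions on $\Sigma_{s,\tau}$. With the transported norm, its range $\A_{s,\tau}$ is a reproducing kernel Hilbert space. The functional calculi extend from Laurent polynomials to give a commuting diagram of unitary isomorphisms
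\[
\xymatrix{
L^2(\nu)\ar[rr]^-{g\mapsto g(uu_s)}\ar[d]_{\G_{s,\tau}}&&L^2(uu_s,\tr)\ar[d]^{\SB_{s,\tau}}\\
\A_{s,\tau}\ar[rr]_-{F\mapsto F(ub_{s,\tau})}&&L^2_{\hol}(ub_{s,\tau},\tr).}
\]
\end{theorem}

Here the spaces on the right are the $L^2$ closures of the Laurent polynomials in $uu_s$ and $ub_{s,\tau}$, and $\SB_{s,\tau}$ is the free Segal-Bargmann transform of Section \ref{BGM}.

Let $F$ belong to the Bergman space $L^2_{\hol}(\Sigma_{s,\tau})$ for area measure. Let $\Phi$ be a primitive of $F(\zeta)\,d\zeta/i\zeta$, and let $\Phi_\pm(x)$ be its boundary values at $\chi^\pm(e^{ix})$. Put $h=\Phi_+-\Phi_-$ on $V$ and $h=0$ elsewhere. With $P_+$ the projection onto positive frequencies, define a distribution on $V$ by
\begin{equation}\label{R}
\RR F=\frac{d}{dx}\big(\Phi_+-P_+h\big).
\end{equation}
Section \ref{transform} makes this precise. We write $\E^2(\Sigma_{s,\tau})$ for the Hardy-Smirnov space, normed by $\int_{\partial\Sigma_{s,\tau}}|F|^2|d\zeta|$. We also need the lifetime function of \cite{DHKBrown,HZ},
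\[
T(\zeta)=\frac{\log|\zeta|^2}{|\zeta|^2-1}\Big(\int_\U\frac{\mu(d\xi)}{|\xi-\zeta|^2}\Big)^{-1}.
\]

\begin{theorem}\label{main2}
For every $u$ and all $(s,\tau)$ as in \eqref{range}, the following hold.
\begin{enumerate}
\item $\A_{s,\tau}=\{F\in L^2_{\hol}(\Sigma_{s,\tau}):\RR F\in L^2(\nu)\}$, and $\RR$ is the inverse of $\G_{s,\tau}$.
\item Formula \eqref{int} defines a bounded bijection from $L^2(V,|\chi_s'|^{-1}dx)$ onto $\E^2(\Sigma_{s,\tau})$.
\item $\A_{s,\tau}\subseteq\E^2(\Sigma_{s,\tau})$ if and only if $|\nabla T|$ is bounded on $\{T=s\}\cap\bbD$. The reverse inclusion holds if and only if $|\nabla T|$ is bounded away from $0$ there.
\end{enumerate}
\end{theorem}

For $u=1$ the range can be described by size conditions alone.

\begin{theorem}\label{main3}
Let $u=1$ and let $(s,\tau)$ be as in \eqref{range}.
\begin{enumerate}
\item If $s\ne4$, then $\A_{s,\tau}=H^2(\Sigma_{s,\tau})=\E^2(\Sigma_{s,\tau})$, with equivalent norms.
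\item $\A_{4,\tau}$ consists of the $F\in\E^2(\Sigma_{4,\tau})$ for which
\[
\mathcal D(F)=\int_{\partial\Sigma_{4,\tau}}\int_{\partial\Sigma_{4,\tau}}\frac{|F(\zeta)-F(\zeta')|^2}{|\zeta+1|^2+|\zeta'+1|^2}\,|d\zeta|\,|d\zeta'|<\infty,
\]
and $\|F\|^2_{\A_{4,\tau}}$ is comparable to $\|F\|_{\E^2}^2+\mathcal D(F)$. The bounded function $\log\zeta$ is not in $\A_{4,\tau}$, so $\A_{4,\tau}\ne H^2(\Sigma_{4,\tau})$.
\end{enumerate}
\end{theorem}

The idea of writing the transform as a Cauchy integral comes from \cite{Biane,Ho}. Their proofs of injectivity use explicit conformal maps, which we replace by an energy inequality. The other main ingredient is that $|\chi_s'|$ is a Muckenhoupt $A_1$ weight for every $\mu$. This lets us invert the transform with Riesz projections, in the manner of the classical Faber operator.

Section \ref{prelim} collects the results that we quote. Section \ref{integral} studies the domain and proves injectivity. Section \ref{rangesec} proves Theorems \ref{main2} and \ref{main3}. Section \ref{BGM} establishes the commuting diagram.

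\section{Background and Preliminaries}\label{prelim}

We write $A\lesssim B$ for $A\le CB$, and $A\asymp B$ if also $B\lesssim A$. The constants may depend on $s,\tau,\mu$.

\subsection{Free Multiplicative Brownian Motions}

Let $X,Y$ be free semicircular Brownian motions in a $W^*$-probability space with trace $\tr$, with $u,X,Y$ free. Following \cite{HH}, put $W=e^{i\alpha_0}(\alpha_1X+i\alpha_2Y)$, where the real constants satisfy $\alpha_1^2+\alpha_2^2=s$ and $e^{2i\alpha_0}(\alpha_1^2-\alpha_2^2)=s-\tau$. For adapted processes, the free It\^o calculus \cite{BS} gives
\begin{equation}\label{ito}
dW\,A\,dW=(s-\tau)\tr(A)\,dr,\qquad \Big\|\int A_r\,dW_r\,A'_r\Big\|_2^2=s\int\|A_r\|_2^2\|A_r'\|_2^2\,dr .
\end{equation}
The process $b_{s,\tau}(r)$ solves $db=b\,(i\,dW-\frac12(s-\tau)\,dr)$ with $b(0)=1$. It is invertible, and we write $b_{s,\tau}=b_{s,\tau}(1)$. For $\tau=0$ we take $W=\sqrt sX$ and obtain $u_s$.

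\subsection{Subordination}

We use the coordinate $\zeta=e^{iz}$, so that functions of $\zeta$ become $2\pi$-periodic functions of $z$. We put $\T=\R/2\pi\Z$ and write $\Sigma$ for the preimage of $\Sigma_{s,\tau}$. Integrals over $V$, $\Sigma$ and $\partial\Sigma$ are taken over one period. Let $\hat\mu$ be the periodic lift of $\mu$ to $\R$, and for $z=a+iy$ with $y\neq0$ set
\[
H(z)=z+\frac s2\int_\T\cot\frac{z-\theta}2\,\mu(d\theta),\qquad
k(z)=\int_\R\frac{\hat\mu(d\theta)}{|z-\theta|^2}=\frac{\sinh y}{4y}\int_\T\frac{\mu(d\theta)}{|\sin\frac{z-\theta}2|^2}.
\]
Then $f_s(e^{iz})=e^{iH(z)}$ and $T(e^{iz})=1/k(z)$. The partial fraction expansion of the cotangent gives
\begin{equation}\label{diff}
H(z)-H(z')=(z-z')\Big(1-s\int_\R\frac{\hat\mu(d\theta)}{(z-\theta)(z'-\theta)}\Big).
\end{equation}
In particular $\im H(z)=(1-sk(z))\im z$.

The following is due to Belinschi and Bercovici \cite{BB} and Zhong \cite[Proposition 2.3 and Section 3]{Zhong}; see also \cite{HZ,HH}. The Haar case, omitted in \cite{Zhong}, is immediate, with $\omega(w)=w+is/2$.

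\begin{proposition}\label{sub}
There is a continuous periodic function $v\ge0$ such that
\[
\Omega:=\{z\in\C_+:sk(z)<1\}=\{a+iy:y>v(a)\}.
\]
The map $H:\Omega\to\C_+$ is conformal and extends to a homeomorphism of the closures. Its inverse $\omega$ satisfies $\chi_s(e^{iw})=e^{i\omega(w)}$, and $\omega(w)-w$ is periodic and bounded. On $\R$ we have $\im\omega=\pi s\rho$, and $\omega$ continues analytically across $V$.
\end{proposition}

We extend $\omega$ to $\C_-$ by $\omega(\bar w)=\overline{\omega(w)}$. On $\R$, the symbol $\omega$ always means the boundary value from above.

\subsection{Hardy Spaces, Weights and Cauchy Integrals}

Let $P_\pm$ be the projections onto the frequencies $\pm n\ge1$ on $\T$. Let $H^1_+$ and $H^1_-$ consist of the functions in $L^1(\T)$ with $P_-f=0$ and $P_+f=0$, respectively. We identify them with their holomorphic extensions to $\C_\pm$. We use four standard facts.

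\begin{enumerate}
\item[(H1)] An integrable product of two functions in $H^1_\pm$ is in $H^1_\pm$. A continuous function of bounded variation in $H^1_\pm$ is absolutely continuous, with derivative in $H^1_\pm$ \cite[Chapters 2 and 3]{Duren}.

\item[(H2)] A weight $\phi$ is in $A_1$ if $|I|^{-1}\int_I\phi\le C\operatorname{ess\,inf}_I\phi$ for all intervals $I$. Then $\phi$ and $1/\phi$ are $A_2$ weights. Hence $L^2(\phi)$ and $L^2(1/\phi)$ lie in $L^1$, and $P_\pm$ are bounded on both, with norms controlled by $C$ \cite{HMW}.

\item[(H3)] A curve is \emph{regular} if its length inside each disk is at most a constant times the radius. The principal value Cauchy integral on a regular curve is bounded on $L^2$ of arc length \cite{David}.

\item[(H4)] Consider a Jordan domain with rectifiable boundary, or an annular domain with analytic boundary. Its Smirnov class $E^2$ is a Hilbert space in the boundary norm, has continuous point evaluations, and contains the bounded holomorphic functions. Cauchy's theorem and formula hold in $E^2$. If the boundary is analytic, $E^2$ equals the space $H^2$ defined by harmonic majorants \cite[Chapter 10]{Duren}.
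\end{enumerate}

The space $\E^2(\Sigma)$ is the orthogonal sum of the classes $E^2$ over the components of $\Sigma$ in one period. When $\Sigma$ is a strip, it is the class $E^2$ of the annulus $\Sigma_{s,\tau}$. The Bergman and Smirnov norms in the coordinates $z$ and $\zeta$ are equivalent, and $|\chi_s'(e^{ix})|\asymp|\omega'(x)|$.

\section{The Integral Transform}\label{integral}

\subsection{The Subordination Function}

The bound $\re\omega'>1/2$ follows at once from \eqref{diff}, as in the additive theory. Periodicity gives a uniform gain, which allows us to include the circle $|\tau-s|=s$.

\begin{lemma}\label{gain}
Let $\epsilon=\min(s,1)/16$. Then $\re\omega'\ge\frac1{2(1-\epsilon)}$ on $\C_+$.
\end{lemma}

\begin{proof}
Let $z=a+iy\in\Omega$, and put
\[
\kappa=1-H'(z)=\frac s4\int\frac{\mu(d\theta)}{\sin^2\frac{z-\theta}2},\qquad m=\frac s4\int\frac{\mu(d\theta)}{|\sin\frac{z-\theta}2|^2}<\frac y{\sinh y}.
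\]
Clearly $|\kappa|\le m$. At the argument $(z-\theta)/2$ we have $\sin^{-2}=1+\cot^2$ and $1+|\cot|^2=\cosh y\,|\sin|^{-2}$. Hence $|\kappa-s/4|\le m\cosh y-s/4$. For $y\le1$ it follows that
\[
\Big|\kappa-\frac s{16}\Big|\le\frac34|\kappa|+\frac14\Big|\kappa-\frac s4\Big|\le\frac{y(3+\cosh y)}{4\sinh y}-\frac s{16}\le1-\frac s{16}.
\]
The last step uses $4\sinh y-y(3+\cosh y)=\sum_{n\ge1}(3-2n)y^{2n+1}/(2n+1)!>0$. For $y\ge1$ we have $|\kappa|\le1/\sinh1<7/8$. In both cases $|\kappa-\epsilon|\le1-\epsilon$, that is, $|H'(z)-(1-\epsilon)|\le1-\epsilon$. Taking reciprocals gives the claim.
\end{proof}

The next proof shows that $\Omega$ is hyperbolically convex in $\C_+$. Length bounds for such domains go back to Brown Flinn \cite{Flinn}; we prove the one we need.

\begin{lemma}\label{regular}
The length of $\omega(\R)$ inside any disk of radius $R$ is at most $8R$. The function $\omega$ is locally absolutely continuous on $\R$, with $\omega'\in H^1_+$. Moreover $\rho\,|\omega'|\lesssim\re\omega'$ on $V$.
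\end{lemma}

\begin{proof}
In the variables $a$ and $A=a^2+y^2$, the function $k=\int(A-2a\theta+\theta^2)^{-1}\hat\mu(d\theta)$ is convex on $\{A>a^2\}$. So $\{A>a^2+v(a)^2\}$ is a convex set, and $a^2+v(a)^2$ is a convex function. Where $v(a)>0$, the function $v$ is real analytic because $\partial_yk<0$. The tangent line inequality at such a point reads
\begin{equation}\label{tangent}
v(b)^2\ge v(a)^2+2v(a)v'(a)(b-a)-(b-a)^2,\qquad b\in\R .
\end{equation}
Taking $b-a=v(a)v'(a)$ gives $v\sqrt{1+v'^2}\le\max v$. At $a=\re\omega(x)$ we have $v=\pi s\rho(x)$ and $\sqrt{1+v'^2}=|\omega'|/\re\omega'$. This proves the last assertion.

The open set $\{v>0,\ v'\ne0\}$ is a union of disjoint bounded intervals $J$, on each of which $v$ is monotone. At the endpoint $a$ of $J$ where $v$ is larger, $v(a)>0$ and $v'(a)=0$. If $b$ is the other endpoint, \eqref{tangent} gives
\[
(v(a)-v(b))^2\le v(a)^2-v(b)^2\le(a-b)^2.
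\]
Thus $\int_J|v'|\le|J|$. So $v'$ is locally integrable on $\R$, and the continuous function $v$, which vanishes off $\{v>0\}$, is locally absolutely continuous.

A disk of radius $R$ lies over an interval $I$ of length $2R$. The intervals $J\subseteq I$ contribute at most $2R$ to the variation of $v$. At most two other intervals $J$ meet $I$, and by monotonicity each contributes at most $2R$ inside the disk. Adding $|I|$ gives the bound $8R$. The remaining assertion follows from (H1) applied to $\omega(x)-x$.
\end{proof}

\begin{proposition}\label{A1}
The weight $|\omega'|$ is in $A_1$, with constant at most $32$.
\end{proposition}

\begin{proof}
For $z\in\overline\Omega$, the function $e_z(\theta)=\sqrt s/(z-\theta)$ lies in the closed unit ball of $L^2(\hat\mu)$. It is the $L^2$ limit of $e_{z+iy}$ as $y\downarrow0$, so \eqref{diff} extends to boundary points and their conjugates. On this ball, $D(e,e')=|1-\langle e,e'\rangle|^{1/2}$ satisfies the triangle inequality \cite[Proposition 5.1.2]{Rudin}.

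For distinct real $x,x'$, put $z=\omega(x)$, $z'=\omega(x')$ and $q(x,x')=|x-x'|/|z-z'|$. By \eqref{diff},
\[
D(e_z,\bar e_{z'})^2=q(x,x'),\qquad D(\bar e_z,\bar e_{z'})^2=\frac{|x-x'|}{|z-\bar z'|}\le q(x,x').
\]
For a third point $x''$, the triangle inequality through $\bar e_{z'}$ gives
\[
q(x,x'')^{1/2}\le q(x,x')^{1/2}+q(x',x'')^{1/2}.
\]
Let $x''\to x$, where $\omega$ is differentiable at $x$. We obtain $|\omega(x)-\omega(x')|\le4|\omega'(x)|\,|x-x'|$. Hence for almost every $x$ in an interval $I$, the arc $\omega(I)$ lies in a disk of radius $4|\omega'(x)||I|$. Lemma \ref{regular} now gives $\int_I|\omega'|\le32|\omega'(x)||I|$.
\end{proof}

\subsection{The Domain}

Put $\omega_\tau(w)=w+\frac\tau s(\omega(w)-w)$, so that $\chi_{s,\tau}(e^{iw})=e^{i\omega_\tau(w)}$. Let $\omega_\pm$ be its boundary values from $\C_\pm$. Then $\omega_+-\omega_-=2\pi i\tau\rho$ and $\omega_\pm'\in H^1_\pm$. Define
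\[
z(x,t)=\tfrac{1+t}2\,\omega_+(x)+\tfrac{1-t}2\,\omega_-(x),\qquad S_x=\{z(x,t):-1<t<1\}.
\]
The description of $\Sigma$ by the segments $S_x$ is due to Hall and Ho \cite{HH}. We need the following quantitative form.

\begin{lemma}\label{domain}
\begin{enumerate}
\item If $w,w'$ lie in the same closed half-plane $\overline{\C_\pm}$, then $|\omega_\tau(w)-\omega_\tau(w')|\asymp|\omega(w)-\omega(w')|$. In particular $|\omega_\pm'|\asymp|\omega'|$, and the curves $\omega_\pm(\R)$ are regular.
\item $\omega_\tau$ is injective on $\C\setminus\R$, and $\Sigma$ is the disjoint union of the segments $S_x$, $x\in V$.
\item The Jacobian $\im(\bar z_xz_t)$ of $z(x,t)$ is comparable to $\rho\re\omega'$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\frac s\tau\omega_\tau(w)=\omega(w)+\gamma w$ with $\gamma=s/\tau-1$, and \eqref{range} says that $\re\gamma\ge-1/2$. A difference quotient $Q$ of $\omega$ within a half-plane has $\re Q\ge1/(2(1-\epsilon))$ by Lemma \ref{gain}. Hence $\re(Q+\gamma)\ge\epsilon\re Q$. It follows that $\re(Q+\gamma)\asymp\re Q$ and $|Q+\gamma|\asymp|Q|$, which proves (1).

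It also follows that $\delta(x)=\re\omega(x)+x\re\gamma$ is an increasing homeomorphism of $\R$ with $\delta'\asymp\re\omega'$. Now
\[
\tfrac s\tau z(x,t)=\delta(x)+i\big(x\im\gamma+t\pi s\rho(x)\big),
\]
which gives (3). After multiplication by $s/\tau$, the curves $\omega_\pm(\R)$ are therefore graphs, the first lying on or above the second. The map $\omega_\tau$ is injective and proper on $\overline{\C_+}$, so it sends $\C_+$ onto one side of the first graph. This is the upper side, because $\omega_\tau(w)-w$ is bounded and $\re(s/\tau)>0$. Likewise $\C_-$ goes onto the lower side of the second graph. The open region between the graphs is $\Sigma$, which proves (2).
\end{proof}

Thus each bounded component of $V$ gives a Jordan component of $\Sigma$ with rectifiable boundary. If $V=\R$, then $\Sigma$ is a strip. Boundary integrals are taken over the analytic arcs $\omega_\pm(V)$. The positive orientation is that of increasing $x$ on $\omega_-$ and decreasing $x$ on $\omega_+$.

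\subsection{The Transform and its Inverse}\label{transform}

Write $\G=\G_{s,\tau}$. Let $c_z(w)=\frac1{4\pi i}\cot\frac{\omega_\tau(w)-z}2$, with boundary values $c_z^\pm$. Formula \eqref{int} becomes
\begin{equation}\label{kernel}
\G g(z)=\int_Vg\,(c_z^--c_z^+)\,dx,\qquad c_z^--c_z^+=\frac{\sinh(\pi\tau\rho)}{4\pi\sin\frac{\omega_+-z}2\,\sin\frac{\omega_--z}2}.
\end{equation}
The kernel is $O(\rho)$, locally uniformly in $z\in\Sigma$. It is convenient to work on the space
\[
\LL=L^2(V,\sigma\,dx),\qquad \sigma=\rho/\re\omega' .
\]
By Lemmas \ref{gain} and \ref{regular},
\begin{equation}\label{weights}
\sigma\le2\rho,\qquad\sigma\lesssim|\omega'|^{-1}\le2 .
\end{equation}
So $\LL$ contains both $L^2(\nu)$ and $L^2(V,|\omega'|^{-1})$, and trigonometric polynomials are dense in all three spaces. Since $\rho^2/\sigma=\rho\re\omega'$ is integrable, $\G g$ is holomorphic on $\Sigma$ for $g\in\LL$, and $g\mapsto\G g(z)$ is continuous on $\LL$.

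\begin{lemma}\label{poly}
Let $g$ be a trigonometric polynomial, and let $F$ be its transform as defined by \eqref{gen}. Then $F$ agrees with \eqref{kernel} on $\Sigma$. If $G$ and $\Phi$ are entire primitives of $g$ and $F$, then $\Psi_\pm=\Phi\circ\omega_\pm-G$ is periodic and belongs to $H^1_\pm$.
\end{lemma}

\begin{proof}
Let $\Lambda_R$ consist of one period of the line $\im w=-R$, oriented to the right, and one period of $\im w=R$, oriented to the left. Then
\[
g(x)=\frac1{4\pi i}\int_{\Lambda_R}g(w)\cot\frac{w-x}2\,dw.
\]
This integral extracts finitely many Taylor coefficients of the generating function in \eqref{gen}. Hence $F(z)=\int_{\Lambda_R}g\,c_z\,dw$ for large $R$.

Now let $R\downarrow0$. If $z\in\Sigma$, no pole is crossed, and we get \eqref{kernel}. If $z=\omega_\tau(w)$ with $w\notin\R$, exactly one pole is crossed in each period, and
\[
F(\omega_\tau(w))=\frac{g(w)}{\omega_\tau'(w)}+\int_Vg\,(c_z^--c_z^+)\,dx .
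\]
As $\im w\to\pm\infty$, the last integral tends to $0$ and $\omega_\tau'(w)\to1$. So the derivative of $\Phi\circ\omega_\tau-G$ is periodic and vanishes at $\pm i\infty$. This function is therefore periodic and bounded on each half-plane, and it is continuous up to $\R$.
\end{proof}

For $F\in L^2_{\hol}(\Sigma)$, put $m_F(x)=\int_{S_x}|F|\,|dz|$. The Cauchy-Schwarz inequality gives $m_F^2\lesssim\rho^2\int_{-1}^1|F(z(x,t))|^2dt$. By Lemma \ref{domain}(3),
\begin{equation}\label{mF}
\int_Vm_F^2\,\sigma^{-1}dx\lesssim\int_\Sigma|F|^2\,dA .
\end{equation}
Choose a primitive $\Phi$ of $F$ on each component of $\Sigma\subset\C$. The limits $\Phi_\pm(x)=\lim_{t\to\pm1}\Phi(z(x,t))$ exist for almost every $x\in V$, and they differ from $\Phi(z(x,0))$ by at most $m_F(x)$. The function $h=\Phi_+-\Phi_-$, extended by zero, is periodic and satisfies $|h|\le m_F$. Hence \eqref{R} defines a periodic distribution on $V$, independent of the choice of $\Phi$.

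The map $\RR$ is continuous from $L^2_{\hol}(\Sigma)$ to distributions on $V$. Indeed, if $F_j\to0$, then $m_{F_j}\to0$ in $L^1(V)$ by \eqref{mF}, and suitably normalized primitives tend to $0$ locally uniformly.

\begin{theorem}\label{inj}
The transform $\G$ is bounded from $\LL$ to $L^2_{\hol}(\Sigma)$, and $\RR\G g=g$ for every $g\in\LL$. In particular, $\G$ is injective on $\LL$.
\end{theorem}

\begin{proof}
Let $g$ be a trigonometric polynomial, and use the notation of Lemma \ref{poly}. Put $\Theta(x,t)=\Phi(z(x,t))-G(x)$. This function is periodic and absolutely continuous in $x$, smooth in $t$, and $\Theta(\cdot,\pm1)=\Psi_\pm$. Let
\[
I(t)=\im\int_\T\bar\Theta\,\Theta_x\,dx .
\]
Since $I(\pm1)=2\pi\sum_nn|\hat\Psi_\pm(n)|^2$, we have $I(1)\ge0\ge I(-1)$. Integration by parts gives $I'(t)=-2\int_\T\im(\bar\Theta_x\Theta_t)\,dx$. Here $\Theta_x=Fz_x-g$ and $\Theta_t=Fz_t$, and $\int_{-1}^1Fz_t\,dt=h$. Therefore
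\[
0\ge\int_{-1}^1\!\int_\T\im(\bar\Theta_x\Theta_t)\,dx\,dt=\int_\Sigma|F|^2\,dA-\im\int_V\bar g\,h\,dx .
\]
By \eqref{mF}, the last integral is at most $C\|g\|_\LL\|F\|_{L^2(\Sigma)}$ in modulus. Thus $\|F\|_{L^2(\Sigma)}\lesssim\|g\|_\LL$.

Next, $h=\Psi_+-\Psi_-$, so $P_+h$ differs from $\Psi_+=\Phi_+-G$ by a constant. Hence $\RR F=G'=g$. Both conclusions extend to $\LL$ by density and continuity.
\end{proof}

In particular $\G$ is a unitary isomorphism from $L^2(\nu)$ onto $\A_{s,\tau}$. By \eqref{kernel}, this space has the reproducing kernel $\int_V(c_z^--c_z^+)\overline{(c_{z'}^--c_{z'}^+)}\,\rho^{-1}dx$.

\section{The Range of the Transform}\label{rangesec}

\subsection{The Range in the Bergman Space}

\begin{lemma}\label{glue}
Suppose that $n_\pm\in H^1_\pm$ and $n_+=n_-$ almost everywhere off $V$. Then for all $z\in\Sigma$,
\[
\int_V(n_-c_z^--n_+c_z^+)\,dx=\tfrac12\big(\hat n_+(0)+\hat n_-(0)\big).
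\]
\end{lemma}

\begin{proof}
The integrand vanishes off $V$, so we may integrate over $\T$. By Lemma \ref{domain}, $c_z$ is bounded and holomorphic on $\C_\pm$, with limit $\mp1/4\pi$ at $\pm i\infty$. Apply the mean value property to each term.
\end{proof}

\begin{proposition}\label{unique}
If $F\in L^2_{\hol}(\Sigma)$ and $\RR F=0$, then $F=0$.
\end{proposition}

\begin{proof}
By \eqref{weights} and \eqref{mF}, both $m_F$ and $h$ lie in $L^2(|\omega'|)$. By Proposition \ref{A1} and (H2), so do
\[
\Psi_+=\hat h(0)+P_+h\in H^1_+,\qquad\Psi_-=-P_-h\in H^1_- .
\]
The hypothesis says that $\Phi_+-\Psi_+$ is locally constant on $V$. Choose the primitive $\Phi$ so that $\Phi_+=\Psi_+$ on $V$. Then $\Phi$ is periodic, and $\Phi_-=\Phi_+-h=\Psi_-$ on $V$. On $S_x$ we have $|\Phi|\le\phi(x)$, where $\phi=|\Psi_+|+m_F\in L^1(|\omega'|)$.

We claim that Cauchy's formula holds for $\Phi$:
\begin{equation}\label{cauchy}
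\Phi(z)=\int_V(\Psi_-\omega_-'c_z^--\Psi_+\omega_+'c_z^+)\,dx,\qquad z\in\Sigma .
\end{equation}
The integral converges absolutely. Let $(\alpha,\beta)$ be a bounded component of $V$, and let $[a,b]\subset(\alpha,\beta)$. Apply the residue theorem to $\Phi(z')\cot\frac{z'-z}2$ on the region $\{z(x,t):a<x<b,\ |t|<t_0\}$, and let $t_0\uparrow1$. Dominated convergence applies because $|z_x|\lesssim|\omega'|$.

The two sides $S_a$ and $S_b$ contribute $O(\rho\phi)$, evaluated at $a$ and $b$. Near $\alpha$ and $\beta$ the function $|\rho'|/\rho$ is not integrable, whereas $|\rho'|\phi\lesssim|\omega'|\phi$ is. Hence $\rho\phi\to0$ along suitable sequences $a\to\alpha$ and $b\to\beta$. Summing over the components in one period proves \eqref{cauchy}. If $V=\R$, we use a full period, and there are no side terms.

By (H1), $n_\pm=\Psi_\pm\omega_\pm'$ belongs to $H^1_\pm$. Almost everywhere off $V$ we have $\Psi_+=\Psi_-$ because $h=0$, and $\omega_+'=\omega_-'$ because $\rho'=0$. By \eqref{cauchy} and Lemma \ref{glue}, $\Phi$ is constant. Thus $F=0$.
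\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}(1)]
Theorem \ref{inj} gives one inclusion. Conversely, suppose that $F\in L^2_{\hol}(\Sigma)$ and $g=\RR F\in L^2(\nu)$. Then $\RR(F-\G g)=0$, so $F=\G g$ by Proposition \ref{unique}.
\end{proof}

\subsection{Comparison with the Hardy Space}

\begin{theorem}\label{hardy}
The transform $\G$ is a bounded bijection from $L^2(V,|\omega'|^{-1})$ onto $\E^2(\Sigma)$. Put $F_\pm=(F\circ\omega_\pm)\,\omega_\pm'$ on $V$ and $F_\pm=0$ elsewhere. Then the inverse is
\begin{equation}\label{inverse}
\G^{-1}F=F_+-P_+(F_+-F_-)\quad\text{on }V .
\end{equation}
\end{theorem}

\begin{proof}
Let $g$ be a trigonometric polynomial. Define $\varphi$ on $\partial\Sigma$ by $\varphi(\omega_\pm(x))=g(x)/\omega_\pm'(x)$. Then
\[
\G g(z)=\frac1{4\pi i}\int_{\partial\Sigma}\varphi(z')\cot\frac{z'-z}2\,dz',\qquad\int_{\partial\Sigma}|\varphi|^2|dz|\asymp\int_V\frac{|g|^2}{|\omega'|}\,dx .
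\]
In the variable $\zeta$, the kernel $\frac12\cot\frac{z'-z}2\,dz'$ equals $\frac{d\zeta'}{\zeta'-\zeta}-\frac{d\zeta'}{2\zeta'}$. The arcs $\omega_\pm(V)$ and the density $\varphi$ are locally analytic. So by Plemelj's formula, the boundary value of $\G g$ is $\varphi/2$ plus the principal value of the integral.

The two closed curves $e^{i\omega_\pm(\T)}$ are regular by Lemma \ref{domain}, and joining them by a segment gives one regular curve. Hence (H3) yields $\|\G g\|_{\E^2}\lesssim\|g\|_{L^2(V,|\omega'|^{-1})}$. This extends to all $g$ by density, and injectivity follows from Theorem \ref{inj}.

Now let $F\in\E^2(\Sigma)$. Then $F_\pm\in L^2(|\omega'|^{-1})\subset L^1$. The function $J=F_+-F_-$ has mean zero by Cauchy's theorem. Put $n_+=P_+J$ and $n_-=-P_-J$. By Proposition \ref{A1} and (H2), these lie in $L^2(|\omega'|^{-1})$, and so in $H^1_\pm$. Since $n_+-n_-=J$, they agree off $V$, and on $V$ we may set
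\[
g=F_+-n_+=F_--n_-\in L^2(V,|\omega'|^{-1}).
\]
Then
\[
\G g(z)=\int_V(F_-c_z^--F_+c_z^+)\,dx-\int_V(n_-c_z^--n_+c_z^+)\,dx .
\]
The first integral is $F(z)$ by Cauchy's formula, and the second is zero by Lemma \ref{glue}.
\end{proof}

This is Theorem \ref{main2}(2).

\begin{proof}[Proof of Theorem \ref{main2}(3)]
The spaces $\A_{s,\tau}$ and $\E^2(\Sigma)$ are the images of $L^2(V,\rho)$ and $L^2(V,|\omega'|^{-1})$ under a map that is injective on $\LL$. So $\A_{s,\tau}\subseteq\E^2$ if and only if $|\omega'|^{-1}\lesssim\rho$ on $V$. The reverse inclusion holds if and only if $\rho\lesssim|\omega'|^{-1}$ on $V$.

Differentiate $\im H=(1-sk)\im z$ at $z=\omega(x)$, where $k=1/s$ and $\im z=\pi s\rho(x)$. This gives
\begin{equation}\label{grad}
|\omega'(x)|^{-1}=|H'(z)|=\pi\rho(x)\,|\nabla(1/k)(z)|,\qquad x\in V .
\end{equation}
Finally, $e^{i\omega(V)}=\{T=s\}\cap\bbD$, and on this set $|\nabla T(e^{iz})|\asymp|\nabla(1/k)(z)|$.
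\end{proof}

\subsection{The Trivial Initial Condition}

Let $u=1$. Then
\[
H(z)=z+\frac s2\cot\frac z2,\qquad\frac1{k(a+iy)}=\frac{2y(\cosh y-\cos a)}{\sinh y}.
\]
The second function is real analytic on $\C$, and its level sets are compact modulo $2\pi$. It has no critical point with $y\ne0$, since $\partial_yk\neq0$ there. On $\R$ it equals $2-2\cos a$. Hence its only positive critical value is $4$, attained at $z=\pi$ modulo $2\pi$.

\begin{proof}[Proof of Theorem \ref{main3}(1)]
If $s\ne4$, then $|\nabla(1/k)|\asymp1$ on $\{1/k=s\}$. By \eqref{grad} and Theorem \ref{hardy}, $\A_{s,\tau}=\E^2$ with equivalent norms. By (H4), it remains to check that the boundary is analytic.

For $s>4$ this holds because $V=\R$. For $s<4$, the set $\{1/k=s\}$ is one analytic Jordan curve in each period. The map $z+\frac{s-\tau}2\cot\frac z2$ is holomorphic near this curve and sends it bijectively onto the boundary of a component of $\Sigma$. On $\Omega$ and its reflection, the derivative of this map is $(\omega_\tau'/\omega')\circ H$, whose modulus is comparable to $1$. So the derivative does not vanish on the curve.
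\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}(2)]
Let $s=4$, so that $V=\T\setminus\{\pi\}$. Near $z=a+iy=\pi$,
\[
H(z)=\pi-\tfrac1{12}(z-\pi)^3+O(|z-\pi|^5),\qquad 1/k=4-(a-\pi)^2+\tfrac13y^2+O(|z-\pi|^4).
\]
Put $r(x)=|x-\pi|^{1/3}$ for $0\le x\le2\pi$, and let $d(z)$ be the distance from $z$ to $\pi+2\pi\Z$. On $\overline\Sigma$ we have $d(z)\asymp|e^{iz}+1|$. The expansions and Lemma \ref{domain}(1) give
\[
\rho\asymp r,\qquad|\omega'|^{-1}\asymp r^2,\qquad d\circ\omega_\pm\asymp r .
\]
In particular $\A_{4,\tau}\subseteq\E^2$, continuously. Let $F\in\E^2$ and $g=\G^{-1}F$. We must show that $\int|g|^2r\,dx\asymp\|F\|^2_{\E^2}+\mathcal D(F)$, with infinite values allowed. Below, $\ell$ runs over the scales $2^{-j}\pi^{1/3}$, $j\ge0$, and all constants are independent of $\ell$.

\emph{Upper bound for $g$.} The weight $\min(r,\ell)^{-2}=\max(|x-\pi|^{-2/3},\ell^{-2})$ is in $A_1$ uniformly in $\ell$, as a maximum of two such weights. Since $\G1=1$, we may apply \eqref{inverse} to $F-c$ for any constant $c$. By (H2),
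\[
\int_\T|g-c|^2\min(r,\ell)^2\,dx\lesssim\int_{\partial\Sigma}|F-c|^2\min(1,\ell^2/d^2)\,|dz| .
\]
The set $I_\ell=\{\ell/2<r\le\ell\}$ has measure comparable to $\ell^3$. Therefore
\[
\int_{I_\ell}|g|^2r\,dx\lesssim\ell\int_{\partial\Sigma}\frac{|F(z)-c|^2}{d(z)^2+\ell^2}\,|dz|+\ell^4|c|^2 .
\]
Take $c=F(z')$ and average over $z'\in\omega_+(I_\ell)$. This set has length comparable to $\ell$, and $d(z')\asymp\ell$ on it. Summing over $\ell$ gives $\int|g|^2r\,dx\lesssim\mathcal D(F)+\|F\|_{\E^2}^2$.

\emph{Upper bound for $\mathcal D(F)$.} Fix a small $\eta>0$ with $d\circ\omega_\pm\ge2\eta r$. Split
\[
F=\G(g\mathbf 1_{r\le\ell})+F_\ell,\qquad F_\ell=\G(g\mathbf 1_{r>\ell}).
\]
By Theorem \ref{hardy}, the first term has squared $\E^2$ norm at most $C\int_{r\le\ell}|g|^2r^2dx$. The integral \eqref{kernel} for $F_\ell$ is holomorphic on the whole disk $|z-\pi|\le\eta\ell$. There the $z$-derivative of its kernel is $O(\rho/r^3)=O(r^{-2})$. On this disk, then,
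\[
|F_\ell(z)-F_\ell(\pi)|^2\lesssim\ell^2\Big(\int_{r>\ell}|g|\,r^{-2}dx\Big)^2\lesssim\ell\int_{r>\ell}|g|^2dx,
\]
because $\int_{r>\ell}r^{-4}dx\lesssim\ell^{-1}$. The set $\Gamma_\ell=\partial\Sigma\cap\{d\le\eta\ell\}$ has length $O(\ell)$. Consequently
\[
\int_{\Gamma_\ell}|F-F_\ell(\pi)|^2\,|dz|\lesssim\int_\T|g|^2\min(r,\ell)^2\,dx .
\]
Sort the pairs $(z,z')$ according to the size of $\max(d(z),d(z'))$. We obtain
\begin{align*}
\mathcal D(F)&\lesssim\|F\|_{\E^2}^2+\sum_\ell\ell^{-2}\int_{\Gamma_\ell}\int_{\Gamma_\ell}|F(z)-F(z')|^2\,|dz|\,|dz'|\\
&\lesssim\|F\|^2_{\E^2}+\int_\T|g|^2\sum_\ell\frac{\min(r,\ell)^2}{\ell}\,dx\lesssim\int_\T|g|^2r\,dx .
\end{align*}
This proves the equivalence of norms.

Finally, $\Sigma_{4,\tau}$ is the one-to-one image of the component of $\Sigma$ that corresponds to $-\pi<x<\pi$. On it, $\log\zeta=iz$ is a bounded holomorphic function. It tends to $i\pi$ on one side of the point $-1$ and to $-i\pi$ on the other. Since $\int_0^1\int_0^1(p^2+q^2)^{-1}dp\,dq=\infty$, we have $\mathcal D(\log\zeta)=\infty$.
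\end{proof}

\section{The Biane-Gross-Malliavin Theorem}\label{BGM}

We follow the generating function method of \cite{Biane,Ho}, adding the initial condition. In this section $\tau=0$ is also allowed, and $W^\tau$ denotes the driving process.

\subsection{The Free Segal-Bargmann Transform}

Let $\WW_r^\tau$ be the closed span in $L^2(\tr)$ of the words
\[
p_0(u)\,W^\tau(I_1)\,p_1(u)\cdots W^\tau(I_n)\,p_n(u),\qquad n\ge0 .
\]
Here the $p_j$ are Laurent polynomials, $W^\tau(I_j)$ is the increment over an interval $I_j\subseteq[0,r]$, and consecutive intervals have disjoint interiors.

Compute the inner product of two such words by the free Wick formula \cite{NS}. A noncrossing pairing that joins two increments of one word must join two consecutive ones, and so contributes zero. Words of different lengths are therefore orthogonal. For equal lengths the inner product is
\[
s^n\prod_{j=1}^n|I_j\cap I_j'|\;\prod_{j=0}^n\langle p_j,p_j'\rangle_{L^2(\mu)},
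\]
which does not depend on $\tau$. Replacing $W^0$ by $W^\tau$ thus defines a unitary map $\SB_{s,\tau}:\WW_1^0\to\WW_1^\tau$.

If $A_r,A_r'\in\WW_r^0$ depend continuously on $r$, then
\begin{equation}\label{intertwine}
\SB_{s,\tau}\int A_r\,dW^0_r\,A_r'=\int(\SB_{s,\tau}A_r)\,dW^\tau_r\,(\SB_{s,\tau}A_r').
\end{equation}
This holds by definition for step processes built from words, and in general by the isometry in \eqref{ito}.

\subsection{The Identification}

\begin{lemma}\label{sde}
Let $B_r=ub_{s,\tau}(r)$. For $\zeta$ close enough to $0$ or to $\infty$, put $\zeta_r=f_{r(s-\tau)}(\zeta)$ and $R_r^\tau=\zeta_r(B_r-\zeta_r)^{-1}$, where $0\le r\le1$. Then
\[
dR^\tau=-i(1+R^\tau)\,dW^\tau R^\tau,\qquad R_0^\tau=\zeta(u-\zeta)^{-1}.
\]
\end{lemma}

\begin{proof}
Drop the superscripts, and put $\beta=s-\tau$. We have $(B_r-\zeta_r)^{-1}B_r=1+R_r$ and $\dot\zeta_r/\zeta_r=\beta(\frac12+\tr R_0)$. The It\^o formula for an inverse gives
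\begin{align*}
dR&=-i(1+R)\,dW\,R+(1+R)R\,\Big(\frac{\dot\zeta_r}{\zeta_r}+\frac\beta2-\beta\tr(1+R)\Big)dr\\
&=-i(1+R)\,dW\,R+\beta(1+R)R\,(\tr R_0-\tr R_r)\,dr .
\end{align*}
Taking the trace, $\tr R_r-\tr R_0$ solves a homogeneous linear differential equation with initial value $0$. So it vanishes, and the drift disappears.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
The assertions about the integral transform were proved in Lemma \ref{poly} and Theorem \ref{inj}.

The coefficient $R\mapsto(1+R)\otimes R$ in Lemma \ref{sde} is Lipschitz on bounded sets as a map from $L^2$ to $L^2\otimes L^2$. By \eqref{ito}, the bounded solution $R^\tau$ is the $L^2$ limit of Picard iterates on finitely many successive short time intervals. These iterates lie in $\WW_r^\tau$. By \eqref{intertwine}, $\SB_{s,\tau}$ maps the iterates for $W^0$ to those for $W^\tau$. Hence $\SB_{s,\tau}R_1^0=R_1^\tau$.

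Take $\zeta=\chi_s(\lambda)$ and consider $1+2R_1$. We find, for $\lambda$ near $0$ or $\infty$,
\[
\SB_{s,\tau}\,\frac{uu_s+\lambda}{uu_s-\lambda}=\frac{ub_{s,\tau}+\chi_{s,\tau}(\lambda)}{ub_{s,\tau}-\chi_{s,\tau}(\lambda)} .
\]
Comparing Taylor coefficients with \eqref{gen} gives $\SB_{s,\tau}(p(uu_s))=(\G_{s,\tau}p)(ub_{s,\tau})$ for every Laurent polynomial $p$. In particular,
\[
\|(\G_{s,\tau}p)(ub_{s,\tau})\|_2=\|p\|_{L^2(\nu)}=\|\G_{s,\tau}p\|_{\A_{s,\tau}} .
\]
Laurent polynomials are dense in $L^2(\nu)$, and $\G_{s,\tau}$ maps them bijectively onto themselves. So they are dense in all four spaces of the diagram. All four maps therefore extend to unitary isomorphisms, and the diagram commutes.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bargmann} V. Bargmann, On a Hilbert space of analytic functions and an associated integral transform, \emph{Comm. Pure Appl. Math.} 14 (1961).

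\bibitem{BB} S. T. Belinschi and H. Bercovici, Partially defined semigroups relative to multiplicative free convolution, \emph{Int. Math. Res. Not.} (2005).

\bibitem{Biane} P. Biane, Segal-Bargmann transform, functional calculus on matrix spaces and the theory of semi-circular and circular systems, \emph{J. Funct. Anal.} 144 (1997).

\bibitem{BS} P. Biane and R. Speicher, Stochastic calculus with respect to free Brownian motion and analysis on Wigner space, \emph{Probab. Theory Related Fields} 112 (1998).

\bibitem{Flinn} B. Brown Flinn, Hyperbolic convexity and level sets of analytic functions, \emph{Indiana Univ. Math. J.} 32 (1983).

\bibitem{Cebron} G. C\'ebron, Free convolution operators and free Hall transform, \emph{J. Funct. Anal.} 265 (2013).

\bibitem{Chan} A. Z. Chan, The Segal-Bargmann transform on classical matrix Lie groups, arXiv:1809.08465.

\bibitem{David} G. David, Op\'erateurs int\'egraux singuliers sur certaines courbes du plan complexe, \emph{Ann. Sci. \'Ecole Norm. Sup.} 17 (1984).

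\bibitem{DH} B. K. Driver and B. C. Hall, Yang-Mills theory and the Segal-Bargmann transform, \emph{Comm. Math. Phys.} 201 (1999).

\bibitem{DHK} B. K. Driver, B. C. Hall and T. Kemp, The large-$N$ limit of the Segal-Bargmann transform on $\U_N$, \emph{J. Funct. Anal.} 265 (2013).

\bibitem{DHKcomplex} B. K. Driver, B. C. Hall and T. Kemp, The complex-time Segal-Bargmann transform, arXiv:1610.00090.

\bibitem{DHKBrown} B. K. Driver, B. C. Hall and T. Kemp, The Brown measure of the free multiplicative Brownian motion, arXiv:1903.11015.

\bibitem{Duren} P. L. Duren, \emph{Theory of $H^p$ Spaces}, Academic Press, 1970.

\bibitem{GM} L. Gross and P. Malliavin, Hall's transform and the Segal-Bargmann map, in \emph{It\^o's Stochastic Calculus and Probability Theory}, Springer, 1996.

\bibitem{Hall} B. C. Hall, The Segal-Bargmann ``coherent state'' transform for compact Lie groups, \emph{J. Funct. Anal.} 122 (1994).

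\bibitem{HH} B. C. Hall and C.-W. Ho, The Brown measure of a family of free multiplicative Brownian motions, arXiv:2104.07859.

\bibitem{HK} B. C. Hall and T. Kemp, Brown measure support and the free multiplicative Brownian motion, arXiv:1810.00153.

\bibitem{Ho} C.-W. Ho, The two-parameter free unitary Segal-Bargmann transform and its Biane-Gross-Malliavin identification, \emph{J. Funct. Anal.} 271 (2016); arXiv:1601.03182.

\bibitem{HZ} C.-W. Ho and P. Zhong, Brown measures of free circular and multiplicative Brownian motions with self-adjoint and unitary initial conditions, arXiv:1908.08150.

\bibitem{HMW} R. Hunt, B. Muckenhoupt and R. Wheeden, Weighted norm inequalities for the conjugate function and Hilbert transform, \emph{Trans. Amer. Math. Soc.} 176 (1973).

\bibitem{NS} A. Nica and R. Speicher, \emph{Lectures on the Combinatorics of Free Probability}, Cambridge University Press, 2006.

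\bibitem{Rudin} W. Rudin, \emph{Function Theory in the Unit Ball of $\C^n$}, Springer, 1980.

\bibitem{Segal} I. E. Segal, \emph{Mathematical Problems of Relativistic Physics}, American Mathematical Society, 1963.

\bibitem{Zhong} P. Zhong, On the free convolution with a free multiplicative analogue of the normal distribution, \emph{J. Theoret. Probab.} 28 (2015); arXiv:1211.3160.

\end{thebibliography}

\end{document}
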